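\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{la}[thm]{Lemma}
\newtheorem{mainlem}[thm]{Main Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\newcommand{\ger}[1]{\ensuremath{\mathfrak{#1}}}
\newcommand{\rs}{\ensuremath{\mathfrak r_\sigma}}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\U}{\mathcal U}
\newcommand{\Fn}{\mathrm{Fn}}
\newcommand{\RO}{\mathrm{RO}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\re}{{\upharpoonright}}
\newcommand{\ha}{{}^\frown}
\newcommand{\nonM}{\mathbf{non}(\mathcal M)}
\newcommand{\cofM}{\mathbf{cof}(\mathcal M)}

\title[The reaping number and the ultrafilter number]{The Gap Between the Reaping Number and the Ultrafilter Number}
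\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every bounded sequence of real numbers has a convergent subsequence. How many sets of indices does it take to supply one for each sequence, and how many does it take if the resulting limits may never disagree? The first number is the $\sigma$-reaping number $\rs$, and the second is at least the ultrafilter number $\ger u$. We show that the gap can be arbitrarily large. Over a model of GCH, for any uncountable regular cardinals $\lambda<\theta$, a ccc forcing makes $\ger r=\rs=\lambda$ and $\ger u=\theta$. Thus $\ger r\le\ger u$ is the only restriction on the pair of regular values taken by the reaping number and the ultrafilter number. Goldstern and Shelah had separated these cardinals with the values $\aleph_1$ and $\aleph_2$.
\end{abstract}

\maketitle

\section{Introduction}

Many elementary theorems of analysis assert that a suitable set of indices exists, and for each of them one may ask how many sets must be kept in stock. For divergent subseries of conditionally convergent series, this question leads to the subseries number \ss\ of Brendle, Brian, and Hamkins \cite{BBH}. Rodrigues \cite{Rod} has since shown that both the rearrangement number and $\max\{\ger b,\text{\ss}\}$ equal $\nonM$.

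Here we ask for convergence instead of divergence. A series with bounded partial sums can be made convergent by inserting parentheses, that is, by passing to a subsequence of its partial sums. Different insertions may give different sums, as they do for $1-1+1-\cdots$. So there are two things to count: the sets needed to sum every such series, and the sets needed to do so without ambiguity. These counts lead to two classical cardinal characteristics, the reaping number $\ger r$ (in its $\sigma$-version) and the ultrafilter number $\ger u$.

These two cardinals are hard to separate. The usual way to make $\ger r$ small by ccc forcing is to diagonalize an increasing sequence of ultrafilters, which makes $\ger u$ small too. Goldstern and Shelah \cite{GS} proved that $\ger r<\ger u$ is consistent, and Shelah \cite{Sh} strengthened this to $\ger i<\ger u$. Both proofs use countable support iterations and give $\ger c=\aleph_2$, as does the separation of \ss\ from $\ger b$ in \cite{BBH}. Passing this barrier is a central difficulty in the subject; see Brendle's survey \cite{Br17}. We know of no published model of $\ger r^+<\ger u$.

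We will show that $\ger r$ and $\ger u$ can take any prescribed regular values $\lambda<\theta$, by ccc forcing and without large cardinals. The next section states the result precisely and outlines the proof.

\section{Definitions, background, and a summary of results}\label{sec:defs}

A set $S\subseteq\omega$ \emph{splits} $A$ if $A\cap S$ and $A\setminus S$ are both infinite.

\begin{df}\
\begin{itemize}
\item $\ger r$ is the least size of a family of infinite subsets of $\omega$ whose members are not all split by a single set.
\item $\rs$ is the least size of a family of infinite subsets of $\omega$ such that, for every sequence $\langle S_n:n\in\omega\rangle$, some member is split by no $S_n$.
\item $\ger u$ is the least size of a base for a nonprincipal ultrafilter on $\omega$.
\end{itemize}
\end{df}

Clearly $\ger r\le\rs$ and $\ger r\le\ger u$. As Vojt\'a\v s observed, $\rs$ is the least size of a family such that every bounded real sequence converges along some member; see \cite[Section 3]{Bl}. Forbidding ambiguity leads to $\ger u$.

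\begin{prop}\label{prop:unamb}
Let $\mathcal R$ be a family of infinite sets. Suppose every bounded sequence converges along some member of $\mathcal R$, and none has different limits along two members. Then $|\mathcal R|\ge\ger u$.
\end{prop}

\begin{proof}
For every finite partition of $\omega$, some member of $\mathcal R$ is almost contained in a cell. No two members are almost disjoint, since the characteristic function of one would then have two limits. Applying these facts to the partition generated by $A,B\in\mathcal R$, we find a member almost contained in $A\cap B$. So $\mathcal R$ and the cofinite sets generate an ultrafilter.
\end{proof}

\begin{thm}\label{thm:main}
Assume GCH. Let $\lambda$ be a cardinal of uncountable cofinality and let $\theta>\lambda$ be regular. Then in some ccc forcing extension,
\[
\cofM=\aleph_1,\qquad \ger r=\rs=\lambda,\qquad \ger u=\ger c=\theta .
\]
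\end{thm}

Some bound on $\ger d$ is unavoidable here, because $\ger r<\ger u$ implies $\ger d\le\ger r$ by a theorem of Aubrey \cite{Au}.

The proof is a matrix iteration in the sense of Blass and Shelah \cite{BlSh}, with $\omega_1$ rows and $\theta$ columns. We fix $\lambda$ sets $A_\sigma$, indexed by the conditions of the forcing that collapses $\lambda$ to $\omega$. Row $\alpha$ adds a set $X_\alpha$ such that each set from an earlier row, in any column, fails to split some $X_\alpha\cap A_\sigma$. This keeps $\ger r$ small. Each column adds a set that destroys a prescribed ultrafilter base, which makes $\ger u$ large.

The difficulty is that the base involves all the rows, while the new set must be almost constant on many sets $X_\alpha\cap A_\sigma$ in each row. We record these constraints as convergent sequences in a locally compact space, and arrange that the ultrafilter converges to the point at infinity.

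Several ingredients are borrowed. Shelah \cite{Sh} diagonalized filters that are maximal subject to keeping a given family positive. Our rank arguments descend from Baumgartner and Dordal \cite{BD}. The use of a Cohen real to pass from reaping to $\sigma$-reaping comes from \cite{Br98}. The sets $A_{n,\xi}$ below form an independent matrix in the style of Kunen, and our spaces are built level by level, as Ostaszewski's is.

We use two standard tools. The first is \emph{Sikorski's theorem} \cite[Section 5]{Ko}. Let $a_x$ be elements of a Boolean algebra $\mathbb A$, and let $b_x$ be elements of a complete Boolean algebra $\mathbb B$. Suppose that whenever a finite meet of $a_x$'s and their complements is $0$, so is the corresponding meet in $\mathbb B$. Then some homomorphism $\mathbb A\to\mathbb B$ sends each $a_x$ to $b_x$.

The second concerns complete suborders, written $\PP\lessdot\PP'$; see \cite{BlSh,BF}.
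\begin{enumerate}
\item[(M1)] Suppose $\PP\lessdot\PP'$. Suppose it is forced that $\dot{\mathbb Q}$ is a suborder of $\dot{\mathbb Q}'$ with the same incompatibility relation, and that maximal antichains of $\dot{\mathbb Q}$ from $V^\PP$ stay maximal in $\dot{\mathbb Q}'$. Then $\PP*\dot{\mathbb Q}\lessdot\PP'*\dot{\mathbb Q}'$.
\item[(M2)] If two finite support iterations satisfy $\PP_\beta\lessdot\PP'_\beta$ for all $\beta$ below a limit ordinal $\delta$, then $\PP_\delta\lessdot\PP'_\delta$.
\end{enumerate}

By first adding $\lambda$ Cohen reals, we may replace GCH with the following assumption, which remains in force from now on:
\[
V\models\quad 2^{\aleph_0}=\lambda<\theta=\theta^{<\theta}.
\]
The letters $M\subseteq M'$ denote ccc extensions of $V$.

\section{Laver trees: adding a reaping family}\label{sec:row}

In this section we define the forcing used in each row. It is a Laver forcing whose trees branch according to a Boolean-valued ultrafilter.

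Let $\TT=\Fn(\omega,\lambda)$ and $\CC_\gamma=\Fn(\gamma\times\omega,2)$ be the usual posets of finite partial functions. For $p\in\CC_{\gamma'}$, write $p\re\gamma$ for its restriction to $\gamma\times\omega$. The poset $\TT$ is only auxiliary and is not part of the iteration.

Fix sets $A_{n,\xi}\subseteq\omega$, for $n<\omega$ and $\xi<\lambda$, such that
\begin{itemize}
\item $A_{n,\xi}\cap A_{n,\eta}$ is finite whenever $\xi\ne\eta$;
\item $A_\sigma=\bigcap_{n\in\operatorname{dom}\sigma}A_{n,\sigma(n)}$ is infinite for every $\sigma\in\TT$.
\end{itemize}
To obtain them, choose distinct $x_\xi\in2^\omega$ and identify $\omega$ with $\bigcup_l(2^l)^l$. Put $\varphi\in(2^l)^l$ into $A_{n,\xi}$ when $n<l$ and $\varphi(n)=x_\xi\re l$.

\begin{df}
A \emph{$\gamma$-valuation} is a homomorphism
\[
\pi:\mathcal P(\omega)\to\RO(\CC_\gamma\times\TT)
\]
that sends finite sets to $0$ and sends $A_{n,\xi}$ to the Boolean value of ``the $\TT$-generic function maps $n$ to $\xi$''. We write $\dot\U$ for the $(\CC_\gamma\times\TT)$-name for the ultrafilter on ground-model sets consisting of those $S$ for which $\pi(S)$ is in the generic filter.
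\end{df}

Suppose $\gamma\le\gamma'$. Then $\RO(\CC_\gamma\times\TT)^M$ embeds naturally into $\RO(\CC_{\gamma'}\times\TT)^{M'}$, preserving joins of families in $M$. So it makes sense to say that a $\gamma'$-valuation $\pi'$ of $M'$ \emph{extends} a $\gamma$-valuation $\pi$ of $M$. This means that $\dot\U'\cap M=\dot\U$ is forced.

A $0$-valuation exists by Sikorski's theorem for $\mathcal P(\omega)/\mathrm{fin}$. Indeed, if a finite meet of the prescribed values and their complements is nonzero, then the corresponding meet of sets almost contains some $A_\sigma$. The same theorem shows that a chain of valuations from smaller models, each extending the earlier ones, has a common extension in any model containing the chain.

A \emph{letter} is a pair $w=(m,k)\in\omega\times\omega$. For a set $D$ of letters, let $D_m=\{k:(m,k)\in D\}$. Given a $\gamma$-valuation and $p\in\CC_\gamma$, call $D$ \emph{$p$-positive} if some $(q,\sigma)$ with $q\le p$ forces that $D_m\in\dot\U$ for infinitely many $m$. Call $D$ \emph{$p$-large} if its complement is not $p$-positive. The $p$-large sets form a filter. It grows as $p$ is strengthened, and it contains $(\omega\setminus n)\times(\omega\setminus n)$ for every $n$. If $\pi'$ extends $\pi$ and $D\in M$, then
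\begin{equation}\label{eq:pos}
D\text{ is $p'$-positive for }\pi'\iff D\text{ is $(p'\re\gamma)$-positive for }\pi,
\end{equation}
because the relevant Boolean value is the same in both algebras.

\begin{df}
A \emph{node} is a finite sequence of letters that is strictly increasing in both coordinates. The poset $\LL(\pi)$ consists of the pairs $(p,T)$ such that $p\in\CC_\gamma$, $T$ is a tree of nodes with a stem $s$, and $\{w:t\ha w\in T\}$ is $p$-large for every $t\in T$ extending $s$. We put $(q,S)\le(p,T)$ if $q\le p$ and $S\subseteq T$. As usual, $T_t$ is the set of nodes of $T$ comparable with $t$.
\end{df}

Two conditions are compatible exactly when their first coordinates are compatible, their stems are comparable, and the longer stem lies in both trees. Hence $\LL(\pi)$ is ccc. It adds a $\CC_\gamma$-generic function $c:\gamma\times\omega\to2$ and a sequence of letters $\langle(m_i,k_i):i\in\omega\rangle$. Let $X=\{k_i:i\in\omega\}$.

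\begin{la}\label{la:generic}
In the extension of $M$ by $\LL(\pi)$, the sequence $\langle m_i\rangle$ dominates $M$, and every $X\cap A_\sigma$ is infinite. For each $S\in\mathcal P(\omega)\cap M$, the set of $\sigma$ such that $S$ does not split $X\cap A_\sigma$ is dense and open in $\TT$.
\end{la}

\begin{proof}
Any tree can be pruned so that $m_i$ exceeds a given function of $i$ above the stem. The set $\omega\times A_\sigma$ is $p$-positive for all $p$, so $X\cap A_\sigma$ is infinite.

Given $(p,T)$ and $\sigma_0$, choose $(q,\sigma)\le(p,\sigma_0)$ deciding whether $S\in\dot\U$. Replacing $S$ by its complement if necessary, assume it forces $S\in\dot\U$. Then $\omega\times(S\cup(\omega\setminus A_\sigma))$ is $q$-large. Restricting all successor sets of $T$ above the stem to this set gives a condition forcing $X\cap A_\sigma\subseteq^*S$.
\end{proof}

Let $\mathcal D$ be dense below $(p,T)$, and let $t\in T$ extend the stem. Put $\rk(t)=0$ if some member of $\mathcal D$ below $(p,T)$ has stem $t$. Otherwise let $\rk(t)$ be the least ordinal $\eta$ such that
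\[
\{w:t\ha w\in T\text{ and }\rk(t\ha w)<\eta\}
\]
is $p$-positive. Every such $t$ has a rank. For an unranked node has a $p$-large set of unranked successors, so it is the stem of a condition $(p,S)\le(p,T)$ with no ranked node above its stem. But $(p,S)$ has an extension in $\mathcal D$, whose stem has rank $0$.

\begin{la}\label{la:complete}
Suppose $\pi'\in M'$ extends $\pi\in M$. Then $\LL(\pi)^M$ is a suborder of $\LL(\pi')^{M'}$ with the same incompatibility relation, and its maximal antichains from $M$ remain maximal.
\end{la}

\begin{proof}
The first assertion follows from \eqref{eq:pos} and the description of compatibility. For the second, let $\mathcal D\in M$ be dense and let $(p',T')\in\LL(\pi')$ have stem $s$. In $M$, compute ranks for $\mathcal D$ below $(p'\re\gamma,T)$, where $T$ is the full tree with stem $s$. By \eqref{eq:pos}, a node of $T'$ of positive rank has a successor in $T'$ of smaller rank. So $T'$ contains a node of rank $0$, and the witnessing member of $\mathcal D$ is compatible with $(p',T')$.
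\end{proof}

Thus a generic filter for $\LL(\pi')$ induces one for $\LL(\pi)$, with the same sequence of letters.

\section{Free colorings: getting past one row}\label{sec:free}

In this section we isolate the property of the new set that is carried from row to row. Roughly, it is a $2$-coloring of a space that looks, to sequences from the smaller model, like a generic continuous function.

\begin{df}
A \emph{frame} is a countable locally compact Hausdorff space $\Omega$ together with a partition into compact open sets $Q_r$, $r\in\omega$, called its \emph{pieces}. Pieces may be empty.
\end{df}

The one-point compactification $\Omega\cup\{\infty\}$ is homeomorphic to a countable successor ordinal. So it stays compact in larger models. The compact open subsets of $\Omega$ form a countable base, and larger models contain no new ones.

\begin{df}
Let $y:\Omega\to2$, let $I$ be finite, and let $v\in2^I$. A sequence $\langle a^l:l\in\omega\rangle$ of tuples from $\Omega^I$ is \emph{admissible} with colors $v$ if
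\begin{enumerate}
\item[(A1)] each $\langle a^l_j:l\in\omega\rangle$ converges to some $z_j\in\Omega\cup\{\infty\}$;
\item[(A2)] $v_j=y(z_j)$ whenever $z_j\in\Omega$;
\item[(A3)] $v_j=v_{j'}$ whenever $z_j=z_{j'}=\infty$ and, for infinitely many $l$, the points $a^l_j$ and $a^l_{j'}$ lie in the same piece.
\end{enumerate}
A tuple $a$ \emph{fits} if $y(a_j)=v_j$ for all $j\in I$. If $\Omega\in M$, we call $y$ \emph{free over $M$} when every admissible sequence in $M$ has a term that fits.
\end{df}

For the rest of this section, fix a frame $\Omega\in M$, a coloring $y\in M'$ that is free over $M$, a $\gamma$-valuation $\pi$ of $M$, and an ordinal $\xi<\lambda$. Let $e(k)$ be the least $n$ with $k\in A_{n,\xi}$, and let $e(k)=k$ if there is none. This function has two properties.
\begin{itemize}
\item It is forced to be constant on a set in $\dot\U$. Its value $\dot n$ there is the first place where the $\TT$-generic function equals $\xi$.
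\item It is not constant on any member of a nonprincipal ultrafilter that contains none of the sets $A_{n,\xi}$, $n\in\omega$.
\end{itemize}

After forcing with $\CC_{\gamma+1}\times\TT$, every $f:\omega\to\Omega$ in $M$ has a limit $\lim f\in\Omega\cup\{\infty\}$ along $\dot\U$. In that extension we let $y(\infty)$ denote the value of the $\CC_{\gamma+1}$-generic function at $(\gamma,\dot n)$.

\begin{la}\label{la:extend}
In $M'$ there is a $(\gamma+1)$-valuation $\pi'$ extending $\pi$ such that, for every $f:\omega\to\Omega$ in $M$, it is forced that
\begin{equation}\label{eq:main}
\{k:y(f(k))=y(\lim f)\}\in\dot\U'.
\end{equation}
\end{la}

\begin{proof}
We want to extend $\pi$ by sending $\{k:y(f(k))=1\}$ to the Boolean value of $y(\lim f)=1$. To verify the hypothesis of Sikorski's theorem, take $S\in M$, finitely many $f_j\in M$, and colors $v_j$. Suppose some condition forces that $S\in\dot\U$ and $y(\lim f_j)=v_j$ for all $j$. We must find $k\in S$ with $y(f_j(k))=v_j$ for all $j$.

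Extend the condition to decide $y(\infty)$ and the limits $z_j=\lim f_j$. For any clopen neighborhoods $O_j$ of $z_j$, the set $S\cap\bigcap_jf_j^{-1}[O_j]$ has nonzero value under $\pi$, so it is nonempty. Hence $M$ contains a sequence of points of $S$ along which each $f_j$ converges to $z_j$. The resulting sequence of tuples is admissible, since all coordinates with limit $\infty$ have the same color. A term that fits gives the required $k$.
\end{proof}

Fix such a $\pi'$ and force with $\LL(\pi')$. Define the finite-to-one function $h:\omega\to\omega$ by
\[
h(r)=k_i,\quad\text{where $i$ is least with }r\le m_{i+1}.
\]
Take new points $o_n$, for $n\in\omega$, and put
\[
K_n=\{o_n\}\cup\bigcup\{Q_r:e(h(r))=n\}.
\]
Make $K_n$ the one-point compactification of the open subspace $K_n\setminus\{o_n\}$ of $\Omega$. Let $\Omega^+$ be the topological sum of the $K_n$, regarded as a frame with pieces $K_n$. It belongs to the extension of $M$ by $\LL(\pi)$, and $\Omega$ is an open subspace of it. Extend $y$ to $y^+:\Omega^+\to2$ by $y^+(o_n)=c(\gamma,n)$.

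\begin{mainlem}\label{la:main}
$\LL(\pi')$ forces that $y^+$ is free over the extension of $M$ by $\LL(\pi)$.
\end{mainlem}

\begin{proof}
Suppose not. Then there are a condition $(p',T')$ with stem $s$, colors $v\in2^{I_0}$, points $z_j\in\Omega^+\cup\{\infty\}$, and an $\LL(\pi)$-name in $M$ for a sequence of tuples, with the following property: $(p',T')$ forces that the sequence is admissible with limits $z_j$ and that no term fits.

Let $J=\{n:(\gamma,n)\in\operatorname{dom}p'\}$ and $p=p'\re\gamma$. By extending the condition, we may assume two things. First, if $z_j=o_n$, then $n\in J$, so that $v_j=p'(\gamma,n)$. Second, some $(p,T)\in\LL(\pi)$, with stem $s$ and $T'\subseteq T$, forces (A1) and (A3) over $M$ with these limits. This is possible because (A1) and (A3) are statements about the smaller extension.

Enumerate the compact open subsets of $\Omega$ in $M$ as $C_0,C_1,\dots$. Fix $N$ so large that each $z_j\in\Omega$ belongs to some $C_i$, $i\le N$, containing none of the other limit points. Let $C=\bigcup_{i\le N}C_i$. For $a,b\in\Omega^+$, write $a\approx b$ if $a$ and $b$ lie in the same $K_n$ and in the same sets $C_i$ for $i\le N$.

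Every sufficiently late term $a$ of the sequence satisfies:
\begin{enumerate}
\item[(i)] $a_j\in C_i$ if and only if $z_j\in C_i$, for $i\le N$;
\item[(ii)] if $a_j\approx a_{j'}$, then $v_j=v_{j'}$;
\item[(iii)] if $a_j\approx o_n$ and $n\in J$, then $v_j=p'(\gamma,n)$.
\end{enumerate}
Indeed, the sets $C_i$ for $i\le N$ and $K_n$ for $n\in J$ are compact and open, and they separate the limit points. So for late terms, $a_j\approx a_{j'}$ implies $z_j=z_{j'}$, and (ii) follows from (A2) or (A3). Likewise the hypothesis of (iii) implies $z_j=o_n$. Let $\dot a\in M$ be a name for a term which $(p,T)$ forces to satisfy (i)--(iii).

Say that a node $t\in T$ extending $s$ \emph{favors} a statement if every condition $(p,S)\le(p,T)$ in $\LL(\pi)$ with stem $t$ has an extension forcing it. If $t\ha w$ favors a statement for a $p$-positive set of $w$, then so does $t$.

\medskip
\noindent\emph{Claim:} In $M$ we can assign to each such $t$ a set $I(t)\subseteq I_0$ and points $b_j(t)\in\Omega$, for $j\in I(t)$, so that:
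\begin{enumerate}
\item[(a)] $t$ favors ``$b_j(t)\approx\dot a_j$ for all $j\in I(t)$'';
\item[(b)] if $t\in T'$ and $y(b_j(t))=v_j$ for all $j\in I(t)$, then some extension of $(p',T'_t)$ forces that $\dot a$ fits.
\end{enumerate}

Note that (a) and (ii) together imply:
\begin{enumerate}
\item[(c)] if $b_j(t)$ and $b_{j'}(t)$ lie in the same piece of $\Omega$ and outside $C$, then $v_j=v_{j'}$.
\end{enumerate}

\noindent\emph{Proof of claim.}
We use recursion on the rank for the dense set of conditions deciding $\dot a$. The assignment will make no reference to $y$.

Suppose $\rk(t)=0$, so some $(q,S)\le(p,T)$ with stem $t$ forces $\dot a=a$. Let $I(t)=\{j:a_j\in\Omega\}$ and $b_j(t)=a_j$. Then (a) is clear. By (ii) and (iii), we can extend $p'$ on $\{\gamma\}\times\omega$ to a condition $p''$ with $p''(\gamma,n)=v_j$ whenever $a_j=o_n$. Then $(p''\cup q,T'_t\cap S)$ witnesses (b).

Now suppose $\rk(t)>0$. Choose a $p$-positive set $D$ of letters $w$ such that $t\ha w\in T$ has smaller rank and $I(t\ha w)$ is a fixed set $I_1$. For $j\in I_1$ and $m\in\omega$, choose $f_{m,j}:\omega\to\Omega$ with $f_{m,j}(k)=b_j(t\ha(m,k))$ for all $k\in D_m$.

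Force over $M$ with $\CC_\gamma\times\TT$ below a condition witnessing that $D$ is $p$-positive. By compactness, the extension contains an infinite set $L$ such that:
\begin{itemize}
\item $D_m\in\U$ for all $m\in L$;
\item the set $I_2=\{j\in I_1:\lim f_{m,j}\in\Omega\}$ is the same for all $m\in L$;
\item for each $j\in I_2$, the points $\lim f_{m,j}$ converge to some $b_j\in\Omega\cup\{\infty\}$ as $m\to\infty$ in $L$.
\end{itemize}
Fix a name $\dot L$ and a condition $(q,\sigma)$, with $q\le p$, that forces all this and decides $I_2$, the points $b_j$, and the value $n^*$ of $\dot n$. Define
\[
I(t)=\{j\in I_2:b_j\in\Omega\},\qquad b_j(t)=b_j.
\]

To check (a), choose for each $j\in I(t)$ a compact open neighborhood $O_j$ of $b_j$ that lies in one piece and is inside or disjoint from each $C_i$, $i\le N$. All its points are forced to be equivalent to $b_j$. The set of $w\in D$ with $b_j(t\ha w)\in O_j$ for all $j\in I(t)$ is $p$-positive, as witnessed by $(q,\sigma)$. For each such $w$, the node $t\ha w$ favors the statement in (a). Hence so does $t$.

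Before checking (b), we show:
\begin{enumerate}
\item[(d)] all $j\in I_1\setminus I_2$ have the same color $v_j$, and this color is $p'(\gamma,n^*)$ if $n^*\in J$.
\end{enumerate}
For these $j$, it is forced that $\lim f_{m,j}=\infty$ for all $m\in\dot L$. So there is $w=(m,k)\in D$ such that $e(k)=n^*$ and all the points $b_j(t\ha w)$, $j\in I_1\setminus I_2$, lie outside $C\cup Q_0\cup\dots\cup Q_m$. Take a condition $(p,S)\le(p,T)$ with stem $t\ha w$ forcing the first coordinate of the next letter to exceed every $r$ for which $Q_r$ contains one of these points. It forces $h(r)=k$ for all these $r$, and hence $b_j(t\ha w)\approx o_{n^*}$. By (a) at $t\ha w$, some extension forces $\dot a_j\approx o_{n^*}$ for all $j\in I_1\setminus I_2$. Now (d) follows from (ii) and (iii).

Assume the hypothesis of (b). By (d), we can extend $p'$ on $\{\gamma\}\times\omega$ to a condition $p''$ with $p''(\gamma,n^*)=v_j$ for all $j\in I_1\setminus I_2$. Let
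\[
D^*=\{w\in D:y(b_j(t\ha w))=v_j\text{ for all }j\in I_1\}.
\]
We show that $(p''\cup q,\sigma)$ forces over $M'$ that $D^*_m\in\dot\U'$ for infinitely many $m$.

Let $(p^*,\tau)$ extend this condition and let $m^*\in\omega$. Working in $M$, choose for each $l$ a condition $(q_l,\tau_l)\le(p^*\re\gamma,\tau)$, a number $m^l\ge m^*$, and points $d^l_j\in\Omega$ for $j\in I_2$, such that $(q_l,\tau_l)$ forces
\[
m^l\in\dot L\quad\text{and}\quad\lim f_{m^l,j}=d^l_j\ \text{ for }j\in I_2.
\]
By the choice of $\dot L$, we can do this so that $d^l_j\to b_j$ as $l\to\infty$.

The sequence $\langle d^l\rangle$ is admissible for $y$ with colors $v\re I_2$. Condition (A2) is the hypothesis of (b). For (A3), suppose that $b_j=b_{j'}=\infty$ and that $d^l_j$ and $d^l_{j'}$ share a piece for infinitely many $l$. For a large such $l$ they lie outside $C$. Since the pieces and $C$ are clopen, there is $k\in D_{m^l}$ such that $f_{m^l,j}(k)$ and $f_{m^l,j'}(k)$ lie in that same piece and outside $C$. Then (c), applied at $t\ha(m^l,k)$, gives $v_j=v_{j'}$.

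Since $y$ is free over $M$, some $d^l$ fits. The condition $(q_l\cup p^*,\tau_l)$ then forces $y(\lim f_{m^l,j})=v_j$ for every $j\in I_1$. For $j\in I_2$ this holds because $d^l$ fits, and for the other $j$ it holds by the choice of $p''$. By \eqref{eq:main}, the condition forces $D^*_{m^l}\in\dot\U'$, as required.

Thus $D^*$ is $p'$-positive, so $t\ha w\in T'$ for some $w\in D^*$. Clause (b) at $t\ha w$ now gives (b) at $t$. This proves the claim.

\medskip
Finally, let $N$ vary. For each large $N$ the claim gives a set $I^N=I(s)$ and points $b^N_j=b_j(s)$, and these may be chosen as a sequence in $M$. Pass to a subsequence on which $I^N$ is a fixed set $I$. By (a) and (i), for $j\in I$ and $i\le N$ we have $b^N_j\in C_i$ if and only if $z_j\in C_i$. So $b^N_j$ converges to $z_j$ if $z_j\in\Omega$, and otherwise it converges to the point at infinity of $\Omega$. In the latter case $b^N_j\notin\bigcup_{i\le N}C_i$, so (c) gives (A3). Hence $\langle b^N\rangle$ is admissible for $y$, and one of its terms fits. By (b), some extension of $(p',T')$ forces that a term of the original sequence fits. This is a contradiction.
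\end{proof}

\section{The matrix: $\ger r\ge\lambda$ and $\ger u\ge\theta$}\label{sec:matrix}

In this section we assemble the iteration and obtain both lower bounds from one splitting property. First we need a way to continue a sequence of frames through a limit.

Say that a frame $\Omega'$ \emph{extends} $\Omega$ if $\Omega$ is an open subspace of $\Omega'$ and all but finitely many pieces of $\Omega$ are contained in pieces of $\Omega'$. Observe that $\Omega^+$ extends $\Omega$, and also extends every frame that $\Omega$ extends.

\begin{la}\label{la:limit}
Let $\delta$ be a countable limit ordinal and let $\Omega_\beta$, $\beta<\delta$, be frames, each extending all earlier ones. Then their union $\Omega_\delta$ can be partitioned so as to be a frame extending them all.
\end{la}

\begin{proof}
Enumerate $\delta$ as $\{\eta_l:l\in\omega\}$ and $\Omega_\delta$ as $\{x_n:n\in\omega\}$. Choose a nondecreasing sequence of ordinals $\alpha_n<\delta$ with $\alpha_n\ge\eta_0,\dots,\eta_n$ and $x_n\in\Omega_{\alpha_n}$. Put $L_{-1}=\emptyset$. Let $L_n$ be a finite union of pieces of $\Omega_{\alpha_n}$ that contains $L_{n-1}$, the point $x_n$, and each of the finitely many pieces of $\Omega_{\eta_0},\dots,\Omega_{\eta_n}$ not contained in a piece of $\Omega_{\alpha_n}$. The pieces of $\Omega_\delta$ are the sets $L_n\setminus L_{n-1}$.

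Say that $L_n$ \emph{cuts} a set if it meets the set without containing it. If $n\ge l$, then $L_n$ cuts no piece of $\Omega_{\eta_l}$. If $n<l$, it cuts only finitely many. This holds because $\Omega_{\alpha_n}$ extends $\Omega_{\eta_l}$ when $\eta_l\le\alpha_n$, and because $L_n$ is a compact subset of $\Omega_{\eta_l}$ otherwise. So all but finitely many pieces of $\Omega_{\eta_l}$ are cut by no $L_n$, and each of these lies in a piece of $\Omega_\delta$.
\end{proof}

By recursion on $\gamma<\theta$, we define finite support iterations $\langle\PP_{\gamma,\alpha}:\alpha\le\omega_1\rangle$, called \emph{columns}. Write $V_{\gamma,\alpha}$ for the extension by $\PP_{\gamma,\alpha}$. The iterand in row $\alpha$ is $\LL(\pi_{\gamma,\alpha})$, where $\pi_{\gamma,\alpha}$ is a $\gamma$-valuation of $V_{\gamma,\alpha}$ extending $\pi_{\gamma',\alpha}$ for every $\gamma'<\gamma$. By Lemma~\ref{la:complete}, (M1), and (M2), we have $\PP_{\gamma',\alpha}\lessdot\PP_{\gamma,\alpha}$ throughout. Using nice names, each column has size at most $\theta$.

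If $\gamma$ is $0$ or a limit, choose any such valuations, by recursion on $\alpha$. We saw in Section~\ref{sec:row} that they exist.

A \emph{task} is an array $\langle\dot Z_{i,\zeta}:i<\mu,\ \zeta<\nu\rangle$ of nice names for subsets of $\omega$, with $\mu<\lambda$ and $\nu<\theta$. In passing from column $\gamma$ to column $\gamma+1$ we treat one task consisting of $\PP_{\gamma,\omega_1}$-names. Since $\theta^{<\theta}=\theta$, the usual bookkeeping ensures that every task belonging to some column is eventually treated.

So fix $\gamma$ and its task. For $i<\mu$, let $U_i\in V_{\gamma,\omega_1}$ be a nonprincipal ultrafilter, chosen to contain all the sets $Z_{i,\zeta}$ whenever this is possible.

\subsection*{Choosing the frames}
We define ordinals $\xi_\alpha<\lambda$ in $V$, and names for frames $\Omega_\alpha\in V_{\gamma,\alpha}$ with underlying set $\alpha\times\omega$, for $\alpha<\omega_1$. Start with $\Omega_0=\emptyset$ and use Lemma~\ref{la:limit} at limits. Let $\Omega_{\alpha+1}=\Omega_\alpha^+$, formed with $o_n=(\alpha,n)$, with $\xi=\xi_\alpha$, and with the function $h_\alpha$ given by the generic letters of row $\alpha$.

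It remains to specify $\xi_\alpha$. Put $\xi_0=0$. For $\alpha\ge1$, let $R_\alpha(n)$ be the index of the piece of $\Omega_\alpha$ containing $(0,n)$. Let $U_{i,\alpha}$ be the image of $U_i$ under $h_\alpha\circ R_\alpha$. If $U_{i,\alpha}$ is nonprincipal, then for each $n$ it contains $A_{n,\xi}$ for at most one $\xi$. By the ccc, only countably many $\xi$ can occur in this way for given $i$ and $n$. Since $\mu+\aleph_0<\lambda$, we may choose $\xi_\alpha$ so that it is forced that no nonprincipal $U_{i,\alpha}$ contains any $A_{n,\xi_\alpha}$.

\begin{la}\label{la:escape}
If $Z\in U_i$ and $1\le\alpha<\omega_1$, then no compact subset of $\Omega_\alpha$ contains $\{0\}\times Z$.
\end{la}

\begin{proof}
The assertion says that $R_\alpha$ is constant on no member of $U_i$. We use induction on $\alpha$. The space $\Omega_1$ is discrete, which settles the first case. At a limit $\delta$, every compact subset of $\Omega_\delta$ lies in some earlier $\Omega_\beta$. If the assertion holds at $\alpha$, then $U_{i,\alpha}$ is nonprincipal, since $h_\alpha$ is finite-to-one. By the choice of $\xi_\alpha$, the corresponding function $e$ is constant on no member of $U_{i,\alpha}$. As $R_{\alpha+1}=e\circ h_\alpha\circ R_\alpha$, the assertion holds at $\alpha+1$.
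\end{proof}

\subsection*{Building column $\gamma+1$}
Let $c_\alpha:(\gamma+1)\times\omega\to2$ be the Cohen part of the generic for row $\alpha$ in the new column, and put $y(\alpha,n)=c_\alpha(\gamma,n)$. Then $y\re\Omega_\alpha\in V_{\gamma+1,\alpha}$. We construct the column by recursion on $\alpha<\omega_1$, maintaining:
\begin{equation}\tag{$*_\alpha$}
y\re\Omega_\alpha\text{ is free over }V_{\gamma,\alpha}.
\end{equation}
This is vacuous for $\alpha=0$. Given $(*_\alpha)$, let $\pi_{\gamma+1,\alpha}$ be the valuation provided by Lemma~\ref{la:extend} for $\xi=\xi_\alpha$. Main Lemma~\ref{la:main} then gives $(*_{\alpha+1})$. Only limits remain.

\begin{la}
If $\delta<\omega_1$ is a limit and $(*_\beta)$ holds for all $\beta<\delta$, then $(*_\delta)$ holds.
\end{la}

\begin{proof}
Suppose $\mathbf q'\in\PP_{\gamma+1,\delta}$ forces that some $\PP_{\gamma,\delta}$-name denotes an admissible sequence, with colors $v$ and limits $z_j$, no term of which fits. We may assume that $\mathbf q'$ extends a condition $\mathbf q\in\PP_{\gamma,\delta}$ forcing (A1) and (A3) with these limits. Choose $\beta<\delta$ such that both conditions have support in $\beta$ and every $z_j$ is in $\Omega_\beta\cup\{\infty\}$. Let $G$ be generic for $\PP_{\gamma+1,\beta}$ with $\mathbf q'\in G$.

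Let $E$ be the set of tuples $a$ such that some $\mathbf r\in\PP_{\gamma,\delta}$ with $\mathbf r\re\beta\in G$ forces $a$ to be a term of the sequence. Then $E\in V_{\gamma,\beta}$. In that model, enumerate the compact open subsets of $\Omega_\beta$ as $C_0,C_1,\dots$ and choose, for each $N$, a tuple $a^N\in E$ such that:
\begin{itemize}
\item $a^N_j\in C_i$ if and only if $z_j\in C_i$, for $i\le N$;
\item if $z_j=z_{j'}=\infty$ and $v_j\ne v_{j'}$, then $a^N_j$ and $a^N_{j'}$ are distinct and do not lie in the same piece of $\Omega_\beta$.
\end{itemize}
Such tuples exist because every sufficiently late term has these properties. For the second, use (A3) together with the fact that the pieces of $\Omega_\beta$ not contained in pieces of $\Omega_\delta$ have compact union.

Pass to a subsequence on which $I=\{j:a^N_j\in\Omega_\beta\}$ is constant. Then $z_j=\infty$ for all $j\notin I$, and the restriction of the sequence to $I$ is admissible for $y\re\Omega_\beta$. By $(*_\beta)$, some $a=a^N$ satisfies $y(a_j)=v_j$ for all $j\in I$. Let $\mathbf r$ witness $a\in E$, and choose $\mathbf q''\in G$ below $\mathbf q'$ and $\mathbf r\re\beta$ forcing these equations.

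For $j\notin I$ we have $a_j=(\alpha,n)$ with $\beta\le\alpha<\delta$, and equal points have equal colors. The condition $\mathbf r$ says nothing about $c_\alpha(\gamma,n)$, since it comes from column $\gamma$. So we can strengthen the Cohen parts of $\mathbf r\re[\beta,\delta)$ to give all these points their colors $v_j$. Appending the result to $\mathbf q''$, we get an extension of $\mathbf q'$ forcing that $a$ is a term that fits. This is a contradiction.
\end{proof}

The construction is now complete. Let $\PP=\bigcup_{\gamma<\theta}\PP_{\gamma,\omega_1}$. Each column is a complete suborder of $\PP$. Since $\theta>\aleph_1$ is regular, $\PP$ is ccc and every task consisting of $\PP$-names belongs to some column. Every real of the extension $V^\PP$ lies in some $V_{\gamma,\alpha}$ with $\gamma<\theta$ and $\alpha<\omega_1$.

\begin{thm}\label{thm:split}
In $V^\PP$, let $\mu<\lambda$. For each $i<\mu$, let $\mathcal B_i$ be a subfamily of a nonprincipal ultrafilter with $|\mathcal B_i|<\theta$. Then a single set splits every member of every $\mathcal B_i$. Consequently $\ger r\ge\lambda$ and $\ger u\ge\theta$.
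\end{thm}

\begin{proof}
The families are enumerated by a task, which is treated at some stage $\gamma$. At that stage $\mathcal B_i\subseteq U_i$ for all $i$. Let $Y=\{n:y(0,n)=1\}$, where $y$ is the coloring added by column $\gamma+1$.

Given $Z\in U_i$, choose $\alpha$ with $1\le\alpha<\omega_1$ and $Z\in V_{\gamma,\alpha}$. By Lemma~\ref{la:escape}, this model contains a sequence of distinct points of $\{0\}\times Z$ tending to $\infty$ in $\Omega_\alpha$. Every tail of the sequence is admissible with either color. By $(*_\alpha)$, both colors occur infinitely often along it. So $Y$ splits $Z$.

Taking each $\mathcal B_i$ to consist of one infinite set gives $\ger r\ge\lambda$. Taking $\mu=1$ gives $\ger u\ge\theta$, since no set splits every member of an ultrafilter base.
\end{proof}

\section{Cohen reals: $\rs\le\lambda$}

In this section we verify the upper bounds. The generic letters of row $\alpha$ are the same in every column; let $X_\alpha$ be the set of their second coordinates. The real $n\mapsto c_\alpha(0,n)$ is likewise the same in all columns $\gamma\ge1$, and it is Cohen over each $V_{\gamma,\alpha}$.

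\begin{proof}[Proof of Theorem~\ref{thm:main}]
Work in $V^\PP$. Counting nice names gives $\ger c\le\theta$, so $\ger u=\ger c=\theta$ by Theorem~\ref{thm:split}. The $\aleph_1$ Cohen reals just mentioned form a nonmeager set. By Lemma~\ref{la:generic}, the first coordinates of the generic letters form a dominating family of size $\aleph_1$. Hence $\cofM=\max\{\ger d,\nonM\}=\aleph_1$.

It remains to prove $\rs\le\lambda$. Let $L\in V$ be a countably infinite subset of $\lambda$ and let $\alpha<\omega_1$. Using an isomorphism in $V$ between the completions of Cohen forcing and $\Fn(\omega,L)$, convert the Cohen real of row $\alpha+1$ into a function $g:\omega\to L$. It is $\Fn(\omega,L)$-generic over every $V_{\gamma,\alpha+1}$. The sets $X_\alpha\cap A_{g\re n}$ are infinite and decreasing, so we may choose an infinite set $Z_{\alpha,L}$ almost contained in all of them. Since $\lambda^{\aleph_0}=\lambda$ in $V$, there are at most $\lambda$ sets $Z_{\alpha,L}$.

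Let $\langle S_n:n\in\omega\rangle$ be a sequence of subsets of $\omega$, say in $V_{\gamma,\alpha}$. By Lemma~\ref{la:generic}, each set
\[
D_n=\{\sigma\in\TT:S_n\text{ does not split }X_\alpha\cap A_\sigma\}\in V_{\gamma,\alpha+1}
\]
is dense and open. The countable $L\subseteq\lambda$ for which every $D_n\cap\Fn(\omega,L)$ is dense in $\Fn(\omega,L)$ include a club. By the ccc, one such $L$ belongs to $V$. The corresponding $g$ meets every $D_n$, so no $S_n$ splits $Z_{\alpha,L}$. Together with Theorem~\ref{thm:split}, this gives $\lambda\le\ger r\le\rs\le\lambda$.
\end{proof}

Martin's axiom supplies the case of equal values, so we have the following.

\begin{cor}
Over a model of GCH, for any uncountable regular cardinals $\lambda\le\theta$, some ccc forcing makes $\ger r=\lambda$ and $\ger u=\theta$.
\end{cor}

Let us return to series, taking $\lambda=\aleph_1$. In the resulting model the subseries number is $\aleph_1$, since it is at most $\nonM$ by \cite{BBH}. There are also $\aleph_1$ ways of inserting parentheses that suffice to sum every series with bounded partial sums. Yet by Proposition~\ref{prop:unamb}, any family that does so without ambiguity has at least $\theta$ members, and $\theta$ may be as large as we please.

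Our frames are countable, which ties the construction to $\omega_1$ rows and hence to $\ger d=\aleph_1$. The argument also gives $\ger u=\ger c$. We have not been able to remove either feature.

\begin{que}
Is $\aleph_1<\ger d<\ger r<\ger u<\ger c$ consistent?
\end{que}

\end{document}
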